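\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[Hyper-positive definite functions]{Hyper-positive definite functions:\\ a proof by deleting the root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Qiu and Wang which classifies the branching-type stationary stochastic processes on a rooted homogeneous tree. A vector orthogonal to the radial vectors vanishes at the root, and so, by induction on the depth, positivity needs to be checked on radial vectors only. The same observation gives (1) a criterion on all spherically symmetric trees, (2) the prediction formula of Qiu and Wang, (3) the equality of the norms of a finite branching-Toeplitz matrix and of the associated Toeplitz matrix.
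\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branching-type stationary processes on homogeneous trees}

In this paper, we show that the main theorem of Qiu and Wang \cite{QW1} follows from the classical Herglotz-Bochner Theorem by a short induction on finite matrices.

Let $T$ be an infinite tree with root $e$ in which every vertex has at least one child. The {\it generation} $|\sigma|$ of a vertex $\sigma$ is its distance to $e$. Two vertices are {\it comparable} if some geodesic ray issued from $e$ contains both. For a function $\alpha:\Z\to\C$, define a kernel on $T$ by
\begin{align}\label{def-K}
K_\alpha(\sigma,\tau):=
\begin{cases}
\alpha(|\tau|-|\sigma|), & \text{if $\sigma,\tau$ are comparable;}\\
0, & \text{otherwise.}
\end{cases}
\end{align}
By a measure on $\T=\R/2\pi\Z$ we always mean a finite positive Borel measure, and we write $\widehat{\nu}(k)=\int_\T e^{-ik\theta}d\nu(\theta)$.

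\begin{definition}[\cite{QW1}]
A centered square-integrable complex process $(X_\sigma)_{\sigma\in T}$ is a {\it branching-type stationary stochastic process} (abbr.\ branching-type SSP) with {\it spectral measure} $\nu$ if
\[
\E(X_\sigma\overline{X_\tau})=K_{\widehat{\nu}}(\sigma,\tau),\quad \forall \sigma,\tau\in T.
\]
In other words, the process is weakly stationary with spectral measure $\nu$ along each ray issued from $e$, and is uncorrelated at non-comparable vertices.
\end{definition}

Fix an integer $q\ge2$ and let $T_q$ be the rooted tree in which every vertex has $q$ children. For $0<r<1$, the Poisson convolution $P_r*\mu$ of a measure $\mu$ is the measure with density $\frac{1}{2\pi}\int_\T \frac{1-r^2}{|1-re^{i(\theta-t)}|^2}d\mu(t)$ with respect to $d\theta$. Its Fourier coefficients are $r^{|k|}\widehat{\mu}(k)$.

\begin{theorem}[{Qiu and Wang \cite[Theorems 1.2 and 1.9]{QW1}}]\label{thm-main}
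The spectral measures of the branching-type SSP's on $T_q$ are exactly the measures
\[
\nu=P_{1/\sqrt{q}}*\mu,
\]
where $\mu$ ranges over all measures on $\T$. The measure $\nu$ determines $\mu$.
\end{theorem}

\subsection{Hyper-positive definite functions: outline of the proof of Theorem \ref{thm-main}}

We write $M\ge0$ for a non-negative definite matrix, and call a kernel positive definite if all its finite principal submatrices are $\ge 0$. A function $\alpha:\Z\to\C$ is {\it Hermitian} if $\alpha(-k)=\overline{\alpha(k)}$ for all $k$; in \cite{QW1} such functions are identified with their restrictions to $\N=\{0,1,2,\dots\}$. Two classical facts will be used.
\begin{itemize}
\item A kernel is the covariance of a centered square-integrable process if and only if it is positive definite.
\item (Herglotz-Bochner, cf.\ \cite[Theorem 3.2.3]{Bochner}) A function $\gamma:\Z\to\C$ equals $\widehat{\mu}$ for some measure $\mu$ on $\T$ if and only if $[\gamma(l-k)]_{0\le k,l\le n}\ge0$ for all $n$. The measure $\mu$ is then unique.
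\end{itemize}

A Hermitian function $\alpha$ is {\it $q$-hyper-positive definite} (abbr.\ $q$-HPD) if $K_\alpha$ is positive definite on $T_q$. Theorem \ref{thm-main} is a restatement of the following

\begin{theorem}[{Qiu and Wang \cite[Theorem 1.8]{QW1}}]\label{thm-HPD}
A Hermitian function $\alpha$ is $q$-HPD if and only if $q^{|k|/2}\alpha(k)=\widehat{\mu}(k)$ for some measure $\mu$ on $\T$ and all $k\in\Z$.
\end{theorem}

For $n\in\N$, set $\B_n:=\{\sigma\in T_q: |\sigma|\le n\}$ and consider the finite matrices
\begin{align}\label{def-KA}
K_n:=\big[K_\alpha(\sigma,\tau)\big]_{\sigma,\tau\in\B_n},\qquad
A_n:=\big[q^{|l-k|/2}\alpha(l-k)\big]_{0\le k,l\le n}.
\end{align}
Both directions of Theorem \ref{thm-HPD} come from

\begin{lemma}\label{lem-key}
For any Hermitian $\alpha$ and any $n\in\N$, we have $K_n\ge0$ if and only if $A_n\ge0$.
\end{lemma}

The reason is that $K_n$ acts as $A_n$ on the radial vectors, while a vector orthogonal to them vanishes at the root and therefore sees only $q$ uncoupled copies of $K_{n-1}$.

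Let us compare this with the earlier proofs. In \cite{QW1}, necessity is obtained by summing the process over each generation. Sufficiency is a separate argument in three steps: 1) the example $q^{-|k|/2}$ is shown to be $q$-HPD, by Bo\.zejko's Markov products, by a limit of Gaussian moving averages or, most briefly, by the Cantor measure on the boundary of $T_q$; 2) the class of $q$-HPD functions is shown to be invariant under modulation; 3) the modulated examples are integrated against $\mu$. In \cite{QW2}, Qiu and Wang give another proof, through the creation operators on the full Fock space, which they use to decompose branching-Toeplitz operators into infinite direct sums of Toeplitz operators. The proof below keeps the count of comparable vertices, which is needed for necessity anyway, and gets sufficiency out of that same count. It needs none of the steps 1)--3) and no model for the non-radial part of the kernel.

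\begin{remark}
The action of $K_n$ on radial vectors, formula \eqref{radial} below, is computed in \cite[\S 2.2]{QW2}, which is the closest earlier work. There the non-radial block of a Hermitian $K_n$ is controlled as a {\it consequence} of Theorem \ref{thm-HPD}, with the help of the Carath\'eodory-Toeplitz extension theorem. What we add is the induction that controls this block directly. Splitting off the radial functions is also a standard device for Laplacians on trees, see Naimark and Solomyak \cite{NS} and Carlson \cite{Carlson}; in that setting, the remaining components are compared with the radial one in Solomyak \cite[\S 5.1]{Solomyak}.
\end{remark}

\subsection{Other rooted trees}

The remaining statements of this introduction are by-products and are not used in proving Theorems \ref{thm-main} and \ref{thm-HPD}.

Call $T$ {\it spherically symmetric} if the number of children of a vertex is finite and depends only on its generation. For such trees, the embedding problem \cite[Problem 1]{QW1} reduces to a one-dimensional condition.

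\begin{proposition}\label{prop-sph}
Let $T$ be spherically symmetric, with $N_k$ vertices in generation $k$. A measure $\nu$ is the spectral measure of a branching-type SSP on $T$ if and only if
\begin{align}\label{sph}
\Big[\sqrt{N_{\max(k,l)}/N_{\min(k,l)}}\;\widehat{\nu}(l-k)\Big]_{0\le k,l\le n}\ge0,\quad\forall n\in\N.
\end{align}
\end{proposition}

For completeness, we also recall how Theorem \ref{thm-main} settles the question of existence on an arbitrary tree without leaves.

\begin{corollary}[{\cite[Theorem 1.1]{QW1}}]\label{cor-general}
The tree $T$ carries a branching-type SSP with $\E(X_\sigma\overline{X_\tau})\ne0$ for some $\sigma\ne\tau$ if and only if the degrees of its vertices are bounded.
\end{corollary}

\subsection{Applications to prediction and to branching-Toeplitz matrices}

The following formula is proved in \cite{QW1} by averaging over automorphisms of the tree. Here it can be read off from the proof of Lemma \ref{lem-key}. Let $m$ be the normalized Lebesgue measure on $\T$ and $\mu_{ac}$ the absolutely continuous part of $\mu$.

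\begin{corollary}[{\cite[Theorem 1.10]{QW1}}]\label{cor-pred}
For a branching-type SSP on $T_q$ with spectral measure $P_{1/\sqrt q}*\mu$, the $L^2$-distance from $X_e$ to the span of $\{X_\sigma:\sigma\ne e\}$ equals
\[
\exp\Big(\frac12\int_\T\log\frac{d\mu_{ac}}{dm}\,dm\Big).
\]
\end{corollary}

Finally, \cite[Question 1]{QW2} asks whether $K_n$ and $A_n$ have the same operator norm. Equality is proved there when $\alpha$ is non-negative, Hermitian or one-sided, and a counterexample to the general case is proposed. That example contains a miscalculation (see Remark \ref{rem-example}), and in fact we have

\begin{proposition}\label{prop-norm}
For any function $\alpha:\Z\to\C$ and any $n\in\N$, we have $\|K_n\|=\|A_n\|$.
\end{proposition}

\section{HPD functions and spectral measures}

\subsection{Proof of Lemma \ref{lem-key}}

For $0\le k\le n$, let $h_k\in\C^{\B_n}$ be equal to $q^{-k/2}$ on generation $k$ and to $0$ elsewhere. These vectors are orthonormal; their span $\RR$ is the space of {\it radial} vectors. A vertex $\sigma$ of generation $k$ is comparable with exactly $q^{\max(l-k,0)}$ vertices of generation $l$. Hence
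\[
(K_nh_l)(\sigma)=q^{\max(l-k,0)}\,\alpha(l-k)\,q^{-l/2}=q^{|l-k|/2}\alpha(l-k)\,q^{-k/2},
\]
that is,
\begin{align}\label{radial}
K_nh_l=\sum_{k=0}^nA_n(k,l)\,h_k.
\end{align}
So $K_n$ maps $\RR$ into itself and has the matrix $A_n$ there. In particular, $K_n\ge0$ implies $A_n\ge0$.

We prove the converse by induction, starting from $K_0=A_0$. Let $n\ge1$ and $A_n\ge0$. Since $A_{n-1}$ is a principal submatrix of $A_n$, the induction hypothesis gives $K_{n-1}\ge0$. Write any $v\in\C^{\B_n}$ as $v=u+w$ with $u\in\RR$ and $w\perp\RR$. As $K_nu\in\RR$ and $K_n$ is Hermitian, the cross terms vanish:
\begin{align}\label{split}
\langle K_nv,v\rangle=\langle K_nu,u\rangle+\langle K_nw,w\rangle.
\end{align}
The first term is non-negative because $A_n\ge0$. For the second, observe that
\[
w(e)=\langle w,h_0\rangle=0.
\]
Now $\B_n\setminus\{e\}$ consists of $q$ copies of $\B_{n-1}$, and vertices in different copies are non-comparable. Deleting the row and the column of $e$ from $K_n$ therefore leaves a block diagonal matrix with $q$ blocks equal to $K_{n-1}$. If $w_1,\dots,w_q$ denote the restrictions of $w$ to these copies, then
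\begin{align}\label{delete}
\langle K_nw,w\rangle=\sum_{i=1}^q\langle K_{n-1}w_i,w_i\rangle\ge0.
\end{align}
Thus $K_n\ge0$. \qed

\subsection{Proof of Theorems \ref{thm-HPD} and \ref{thm-main}}

Every finite subset of $T_q$ lies in some $\B_n$. By Lemma \ref{lem-key}, a Hermitian $\alpha$ is therefore $q$-HPD if and only if $A_n\ge0$ for all $n$. By the Herglotz-Bochner Theorem, this means that $q^{|k|/2}\alpha(k)=\widehat{\mu}(k)$, $k\in\Z$, for a unique measure $\mu$. This proves Theorem \ref{thm-HPD}.

A measure $\nu$ is a spectral measure on $T_q$ if and only if $K_{\widehat\nu}$ is a covariance, that is, if and only if $\widehat\nu$ is $q$-HPD. The resulting condition $\widehat{\nu}(k)=q^{-|k|/2}\widehat{\mu}(k)$, $k\in\Z$, says that $\nu=P_{1/\sqrt q}*\mu$. This proves Theorem \ref{thm-main}. \qed

\section{Other rooted trees}

\subsection{Proof of Proposition \ref{prop-sph}}

Let $K_n^T$ be the restriction of $K_{\widehat\nu}$ to the generations $0,\dots,n$ of $T$ and let $A_n^T$ be the matrix in \eqref{sph}. It suffices to show that $K_n^T\ge0$ if and only if $A_n^T\ge0$. Take $h_k$ equal to $N_k^{-1/2}$ on generation $k$ and to $0$ elsewhere. A vertex of generation $k$ is comparable with $N_{\max(k,l)}/N_k$ vertices of generation $l$, so \eqref{radial} holds for $K_n^T$ and $A_n^T$. This gives one implication.

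For the other, we use induction on $n$, for all spherically symmetric trees at once. The subtrees rooted at the children of $e$ are copies of one spherically symmetric tree $T'$, with $N_{k+1}/N_1$ vertices in generation $k$. Hence $A_{n-1}^{T'}$ is obtained from $A_n^T$ by deleting the row and the column of index $0$. If $A_n^T\ge0$, the induction hypothesis gives $K_{n-1}^{T'}\ge0$. Then \eqref{split} and \eqref{delete}, with $N_1$ blocks equal to $K_{n-1}^{T'}$, give $K_n^T\ge0$. \qed

\subsection{Proof of Corollary \ref{cor-general}}

We follow the deduction in \cite{QW1}. A tree of bounded degree is a rooted subtree of some $T_q$. Theorem \ref{thm-main}, with $\mu$ the Dirac mass at $0$, provides a process on $T_q$ in which neighbours have covariance $q^{-1/2}$, and we restrict it to $T$.

Suppose that the degrees are unbounded, and let $X$ be a branching-type SSP on $T$ with spectral measure $\nu$. Since $T$ has no leaves, for any $k,M\ge1$ some vertex $\sigma$ has $M$ distinct descendants $\tau_1,\dots,\tau_M$ at distance $k$. They are pairwise non-comparable, so by the Cauchy-Schwarz inequality,
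\[
M|\widehat\nu(k)|=\big|\E\big(X_\sigma\,\overline{(X_{\tau_1}+\dots+X_{\tau_M})}\big)\big|\le\sqrt{M}\,\widehat\nu(0).
\]
Letting $M\to\infty$, we get $\widehat\nu(k)=0$ for all $k\ge1$. \qed

\section{Prediction and norms}

\subsection{Proof of Corollary \ref{cor-pred}}

Take $\alpha(k)=q^{-|k|/2}\widehat\mu(k)$. Since
\[
\E\Big|\sum_{\sigma\in\B_n}\overline{v(\sigma)}X_\sigma\Big|^2=\langle K_nv,v\rangle,
\]
the squared distance is the infimum of $\langle K_nv,v\rangle$ over all $n$ and all $v$ with $v(e)=1$. By \eqref{split} and \eqref{delete}, replacing $v$ by its radial part $u=\sum_kc_kh_k$ does not increase this quantity, and $c_0=u(e)=v(e)=1$. By \eqref{radial}, the squared distance is thus the left hand side of
\[
\inf_{n\ge1}\ \inf_{c_1,\dots,c_n\in\C}\int_\T\Big|1+\sum_{k=1}^nc_ke^{-ik\theta}\Big|^2d\mu(\theta)
=\exp\Big(\int_\T\log\frac{d\mu_{ac}}{dm}\,dm\Big).
\]
This identity, with the convention $\exp(-\infty)=0$, is the Szeg\H{o} First Theorem (cf.\ \cite[Theorem 4.1.1]{Nikolski}). \qed

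\subsection{Proof of Proposition \ref{prop-norm}}

Formula \eqref{radial} holds for arbitrary $\alpha$, and $K_n^*$ is the matrix associated with the function $k\mapsto\overline{\alpha(-k)}$. So both $\RR$ and $\RR^\perp$ are invariant under $K_n$, and the restriction to $\RR$ has norm $\|A_n\|$. Let $n\ge1$. Vectors of $\RR^\perp$ vanish at $e$, so the restriction to $\RR^\perp$ is a compression of $K_{n-1}\oplus\dots\oplus K_{n-1}$. Hence
\[
\|A_n\|\le\|K_n\|\le\max\big(\|A_n\|,\|K_{n-1}\|\big).
\]
Since $K_0=A_0$ and $\|A_{n-1}\|\le\|A_n\|$, the result follows by induction. \qed

\begin{remark}\label{rem-example}
The example following Question 1 in the arXiv version of \cite{QW2} has $q=2$, $n=1$ and
\[
A_1=\begin{bmatrix} b&a\\-a&b\end{bmatrix},\qquad
K_1=\begin{bmatrix} b&a/\sqrt2&a/\sqrt2\\-a/\sqrt2&b&0\\-a/\sqrt2&0&b\end{bmatrix},
\]
where $a,b>0$ and $a^2+b^2=1$. The value given there for $\|K_1\|$ is $\sqrt{1+a^2/2}$. However,
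\[
K_1^*K_1=\begin{bmatrix}1&0&0\\0&b^2+a^2/2&a^2/2\\0&a^2/2&b^2+a^2/2\end{bmatrix}
\]
has eigenvalues $1,1,b^2$, so that $\|K_1\|=1=\|A_1\|$.
\end{remark}

\end{document}
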